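# Exponential mixing for subshifts with few forbidden words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study subshifts defined by an arbitrary list of forbidden words, assuming only that the list grows at an exponential rate below the topological entropy. We prove that such a subshift has finitely many ergodic measures of maximal entropy, and that each of them is, up to a finite period, Bernoulli and exponentially mixing. The threshold is optimal. The class contains Buzzi's subshifts of quasi-finite type, Pavlov's subshifts with slow forbidden word growth, the Dyck system, and many subshifts without periodic points. We also count the admissible words up to an exponentially smaller error, and apply the results to power-free words, to the baker map with a hole, and to self-avoiding walks.

## 1. Introduction

The golden mean shift consists of the binary sequences in which $11$ never occurs. Its words are counted by the Fibonacci numbers, and its measure of maximal entropy is an exponentially mixing Markov chain. By the work of Parry [Par], a similar picture holds for any finite list of forbidden words, except that there may be several ergodic measures of maximal entropy, each with a period.

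How much of this survives when the list is infinite? Every subshift arises from some list, so the list must be small in some sense. The most direct requirement is that it grow more slowly than the language it defines. Buzzi [Bu] proved finiteness of the ergodic measures of maximal entropy at this threshold, but with the condition imposed on a larger family of words. Pavlov [Pav] worked with the forbidden words themselves, but needed a growth rate far below the entropy. In this paper we settle the whole range left open by these two results.

### 1.1. Forbidden words

Let $A$ be a finite alphabet and $\mathcal F$ a set of nonempty words over $A$. A finite or infinite sequence is *admissible* if none of its factors lies in $\mathcal F$. Let $\mathcal L$ be the set of admissible finite words, including the empty word $\varnothing$. Let $X\subset A^{\mathbb Z}$ be the set of admissible two-sided sequences, with the left shift $\sigma$. A subscript $n$ selects the words of length $n$. Put
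$$h=\lim_{n\to\infty}\frac1n\log|\mathcal L_n|,\qquad h_{\mathcal F}=\limsup_{n\to\infty}\frac1n\log(1+|\mathcal F_n|).$$

The number $h$ is the topological entropy of $X$. Indeed, by compactness, for each $k$ every $k$-letter factor of an admissible word that lies far enough from its ends occurs in $X$. Our hypothesis is
$$h_{\mathcal F}<h.\tag{1.1}$$
It forces $h>0$. We abbreviate "measure of maximal entropy" to MME.

The list is *reduced* if no member is a proper factor of another. Discarding members that contain another member does not change $\mathcal L$, so we may take $\mathcal F$ reduced. Then every proper factor of a forbidden word is admissible, and hence $h_{\mathcal F}\le h$ whenever $X\neq\emptyset$. The growth of minimal forbidden words was studied as an invariant in [BMRS].

### 1.2. The Dyck system

The Dyck system [Kr] has $m\ge2$ pairs of brackets $\alpha_i,\beta_i$. It forbids the words $\alpha_iw\beta_j$ with $i\ne j$ and $w$ correctly bracketed. Here $h=\log(m+1)$ and $h_{\mathcal F}=\log(2\sqrt m)$, so (1.1) holds.

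Takahasi [T] proved that its two ergodic MMEs are exponentially mixing. He built a tower from the heterochaos baker maps and bounded its tail by counting paths in a Markov diagram. At the relevant parameter, the exponential rate in that bound is $2\sqrt m/(m+1)$, which is exactly $e^{h_{\mathcal F}-h}$. This suggests that (1.1) alone is responsible for the mixing.

### 1.3. Statements of the results

**Theorem A.** *If $h_{\mathcal F}<h$, then $X$ has only finitely many ergodic MMEs.*

A probability measure $\nu$ on $X$ is *exponentially weak Bernoulli* if there are $C>0$ and $\theta\in(0,1)$ such that, for all $k\in\mathbb Z$ and $n\ge1$,
$$\int\Big\|\nu\big((\xi_j)_{j\ge k+n}\in\cdot\ \big|\ (\xi_j)_{j<k}\big)-\nu\big((\xi_j)_{j\ge k+n}\in\cdot\big)\Big\|_{\rm TV}\,d\nu(\xi)\le C\theta^n .$$
If such a $\nu$ is $\sigma^d$-invariant, then $(\sigma^d,\nu)$ is Bernoulli [FO]. It also has exponential decay of correlations for Hölder functions, as one sees by approximating them by functions of the coordinates in $[-n/3,n/3]$.

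**Theorem B.** *If $h_{\mathcal F}<h$, then every ergodic MME has the form $\frac1d\sum_{i=0}^{d-1}\sigma^i_*\mu_0$, where $d\geq1$ and $\mu_0$ is $\sigma^d$-invariant and exponentially weak Bernoulli.*

Both theorems fail if equality is allowed in (1.1). The product of a full shift with a zero-entropy subshift having infinitely many periodic orbits has infinitely many ergodic MMEs. The product of a full shift with a Sturmian shift has an MME with an irrational eigenvalue.

Let $h_n$ be the entropy of the shift of finite type that forbids only the words of $\mathcal F$ of length at most $n$.

**Theorem C.** *If $h_{\mathcal F}<h$, then there are $d\ge1$, $\varepsilon>0$ and nonzero polynomials $P_0,\dots,P_{d-1}$ such that*
$$|\mathcal L_n|=P_{n\bmod d}(n)\,e^{nh}+O(e^{(h-\varepsilon)n})\qquad\text{and}\qquad h_n-h=O(e^{-\varepsilon n}).$$

Several MMEs, periods and nonconstant polynomials already occur for finite lists. The last theorem gives a checkable condition for uniqueness.

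**Theorem D.** *Suppose that for some $b>1$,*
$$b+\sum_n|\mathcal F_n|b^{1-n}<|A|\qquad\text{and}\qquad\sum_n(n-1)|\mathcal F_n|b^{-n}<\frac12 .$$
*Then $X$ has a unique MME, and it is exponentially weak Bernoulli.*

### 1.4. Outline of the proofs and organization of the paper

We take two ideas from [T]. The first is to count paths in an infinite diagram and show that long excursions are exponentially rarer than admissible words. The second is to control approximations of finite depth by large deviations, when uniform estimates are unavailable.

The tower itself cannot be kept. It would produce periodic points, and under (1.1) there may be none. We replace it by a diagram with signed edges, in which forbidden words are subtracted as they appear.

In Section 2 we count paths in this diagram and obtain a quasi-compact operator. In Section 3 a large deviation bound lets us evaluate the eigenvectors of this operator almost everywhere, for an arbitrary ergodic MME. This identifies the conditional probabilities of the measure and gives Theorem A. In Section 4 we make the estimates quantitative and prove Theorem B. Section 5 proves Theorems C and D, and Section 6 contains applications.

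### 1.5. Comparison with results on subshifts

Buzzi [Bu] calls a word a *constraint* if deleting its first letter enlarges its set of continuations. If constraints grow at a rate below $h$, he obtains finitely many ergodic MMEs, each Bernoulli up to a period. Minimal forbidden words grow no faster than constraints [Bu, Lemma 15], so these subshifts satisfy (1.1). They have many periodic points, as do the subshifts covered by Climenhaga's towers [Cl]. The examples of Section 6.1 have none.

Pavlov [Pav] proved uniqueness of the MME and the $K$-property under the condition
$$\sum_n n^2|\mathcal F_n|(3/|A|)^{n/3}<1/36 .$$
This implies the hypothesis of Theorem D with $b=35|A|/36$. Theorem D also allows $|\mathcal F_n|$ to be as large as $(|A|-\varepsilon)^n$, provided no short word is forbidden.

The ergodic MMEs of the Dyck system are Bernoulli [Kr], so they have no period. Theorem B therefore recovers [T, Theorem C] by a purely symbolic argument.

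### 1.6. Comparison with counting methods

The signed recursion of Section 2.2 is the inclusion–exclusion behind the Goulden–Jackson cluster method [GJ] and Anick's chains [An]. What we add is its convergence past the critical radius under (1.1), and its use for invariant measures. The two counting inequalities in the proof of Theorem D are not new; see [Mi] and [BR]. The entropy argument in Section 3.3 follows Parry [Par] and Ledrappier [Le].

## 2. A signed diagram

In Section 2.1 we enlarge the gap in (1.1) by passing to a power of $\sigma$. In Section 2.2 we define the diagram, and in Section 2.3 we count its paths. Section 2.4 gives the resulting spectral decomposition.

### 2.1. Passing to a power

Fix $m$ with $m(h-h_{\mathcal F})>15$. Over the alphabet $A^m$, forbid the words whose expansion is not admissible, and reduce this list. A remaining word of length $j$ contains a word of $\mathcal F$ that meets its first and last blocks. There are therefore at most
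$$m|A|^{2m}\sum_{i\le mj}|\mathcal F_i|$$
of them. The new list defines $(X,\sigma^m)$. Its entropy is $mh$, and its forbidden words grow at rate at most $mh_{\mathcal F}$.

An ergodic MME of $\sigma$ is the average of the translates of an ergodic MME of $\sigma^m$. The exponential weak Bernoulli property is unaffected by grouping letters into blocks. It thus suffices to prove Theorems A and B for the new list.

Through Section 5.1 we accordingly assume that $\mathcal F$ is reduced and $h-h_{\mathcal F}>15$. Fix $C_0\ge1$ with
$$|\mathcal F_n|\le C_0e^{(h-15)n},\qquad |\mathcal L_n|+|\mathcal F_n|\le C_0e^{(h+1)n}\qquad(n\ge0).\tag{2.1}$$
Fix an integer $R\geq1$ with $C_0^{2/R}\le2$, and put $\beta=h-3$.

### 2.2. The diagram

For a nonempty word $u$, let $u^-$ be $u$ without its last letter. For $u\in\mathcal L$, let $[u]$ be the indicator function of the sequences ending with $u$. Every function $f:\mathcal L\to\mathbb C$ has a unique expansion $f=\sum_u f_u[u]$. Here $f_\varnothing=f(\varnothing)$, and $f_{au}=f(au)-f(u)$ for a letter $a$. Define
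$$Kf(x)=e^{-h}\sum_{a\in A:\ xa\in\mathcal L}f(xa).$$

If $x\in\mathcal L$ and $xa\notin\mathcal L$, then exactly one word of $\mathcal F$ is a suffix of $xa$, because $\mathcal F$ is reduced. Hence, for nonempty $u\in\mathcal L$,
$$e^hK[u]=[u^-]-\sum_{\substack{v\in\mathcal F\\ v\text{ ends with }u}}[v^-],\qquad e^hK[\varnothing]=|A|\,[\varnothing]-\sum_{v\in\mathcal F}[v^-].\tag{2.2}$$

The *diagram* has vertex set $\mathcal L$. From each nonempty $u$ we draw a *downward* edge $u\to u^-$, and an *upward* edge $u\to v^-$ for every $v\in\mathcal F$ ending with $u$. An *excursion* is a path $u_0\to\dots\to u_n$, with $n\ge0$, such that $|u_i|\ge R$ for all $i<n$. Put
$$\omega(u)=\sum_{\text{excursions with }u_0=u}e^{-\beta(n+|u_n|)}.$$

### 2.3. Counting paths in the diagram

**Proposition 2.1.** *There is $C>0$ such that $e^{-\beta|u|}\le\omega(u)\le C$ for all $u\in\mathcal L$. Moreover $\sum_{v\in\mathcal F}\omega(v^-)<\infty$.*

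Call a word *covered* if each of its letters lies in an occurrence of a forbidden word of length greater than $R$.

**Lemma 2.2.** *There are at most $C_0e^{(h-5)\ell}$ covered words of length $\ell$.*

*Proof.* Choose a minimal family of such occurrences covering the word, and order them from left to right as $I_1,\dots,I_k$. By minimality, those of odd index are pairwise disjoint, and so are those of even index. One of these two classes covers at least $\ell/2$ letters.

Cut the word into the members of that class and the gaps they leave. Each gap lies in a single member of the other class, so it belongs to $\mathcal L\cup\mathcal F$. There are at most $2\ell/R+1$ pieces, and at most $3^\ell$ choices for their positions and types. By (2.1), the number of words is at most
$$3^\ell\,C_0^{2\ell/R+1}\,e^{(h-15)\ell/2+(h+1)\ell/2}\le C_0\,6^\ell e^{(h-7)\ell}\le C_0e^{(h-5)\ell}.\qquad\square$$

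*Proof of Proposition 2.1.* The lower bound comes from the excursion with $n=0$.

Given an excursion, let $a_i$ be the last letter of $u_i$, and call $y=u_na_{n-1}\cdots a_0$ its *trace*. The trace has length $n+|u_n|$ and ends with $u_0$. If step $i$ is upward, then $u_{i+1}a_i$ is a forbidden word of length greater than $R$, and it occurs in $y$, ending $i$ letters before the end. At most one forbidden word ends at a given place. So an excursion from $u_0$ is determined by $y$, by $n$, and by the set of its upward steps. A trace of length $\ell$ therefore belongs to at most $2^{\ell+1}$ excursions from $u_0$.

Consecutive forbidden words along an excursion overlap. Together they form a covered prefix of $y$, which contains every letter outside the suffix $u_0$. Given $u_0$ and $\ell$, this prefix determines $y$. By Lemma 2.2 there are $O(e^{(h-5)\ell})$ traces of length $\ell$, uniformly in $u_0$. Thus
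$$\omega(u_0)\le C\sum_\ell2^{\ell+1}e^{(h-5)\ell}e^{-\beta\ell}=2C\sum_\ell(2e^{-2})^\ell<\infty .$$

Finally, let $u_0=v^-$ with $v\in\mathcal F$ and $|v|>R$, and let $a$ be the last letter of $v$. Then $ya$ is covered, and it determines $v$. So the same series bounds $\sum_{|v|>R}\omega(v^-)$, up to a constant. $\square$

### 2.4. Spectral decomposition

Let $V$ be the Banach space of functions on $\mathcal L$ with $\|f\|=\sum_u|f_u|\,\omega(u)<\infty$. Evaluation at each $x\in\mathcal L$ is continuous on $V$.

**Proposition 2.3.** *The operator $K$ is bounded on $V$. There are a finite subset $Z$ of the unit circle, an integer $J\geq0$, bounded operators $\Pi_{\zeta,j}$ of finite rank, and $\lambda\in(0,1)$ such that*
$$K^n=\sum_{\zeta\in Z}\sum_{j=0}^J\zeta^nn^j\,\Pi_{\zeta,j}+\mathcal R_n,\qquad\|\mathcal R_n\|\le C\lambda^n .\tag{2.3}$$

*Proof.* If $|u|\ge R$, splitting off the first step of an excursion gives
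$$\omega(u)=e^{-\beta|u|}+e^{-\beta}\sum_{u\to u'}\omega(u').$$
By (2.2), $\|K[u]\|\le e^{-3}\omega(u)$. For the finitely many $u$ with $|u|<R$, we have $K[u]\in V$ by Proposition 2.1. So $K$ is the sum of an operator of norm at most $e^{-3}$ and a bounded operator of finite rank. Its spectrum outside the disc of radius $e^{-3}$ consists of isolated eigenvalues of finite multiplicity.

It remains to exclude eigenvalues of modulus greater than $1$. Let $f\in V$, $x\in\mathcal L$ and $\varepsilon>0$. Consider the words $y$ of length $n$ such that $xy$ is admissible and ends with $u$. Their number is at most $|\mathcal L_{n-|u|}|$ if $|u|\le n$, at most $1$ if $n<|u|\le n+|x|$, and $0$ otherwise. In each case it is at most $C_{x,\varepsilon}e^{(h+\varepsilon)n}e^{-\beta|u|}$. Hence $|K^nf(x)|\le C_{x,\varepsilon}e^{\varepsilon n}\|f\|$, which excludes such eigenvalues. $\square$

We set $\Pi_{\zeta,j}=0$ for $\zeta\notin Z$. Since $|\mathcal L_n|=e^{nh}K^n1(\varnothing)$, there is $C_1\geq1$ with
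$$|\mathcal L_n|\le C_1(n+1)^Je^{nh}.\tag{2.4}$$

We will often use the following fact. The Cesàro mean of $\zeta^{-n}\sum_\eta c_\eta\eta^n$, for a finite sum over the unit circle, is $c_\zeta$. In particular, if a finite sum $\sum c_{\zeta,i}\zeta^nn^i$ is $O(n^j)$, then its coefficients with $i>j$ vanish.

## 3. Finiteness of the measures of maximal entropy

In Section 3.1 we prove a large deviation bound, and in Section 3.2 we use it to extend elements of $V$ to infinite pasts. Sections 3.3 and 3.4 describe an arbitrary ergodic MME in terms of (2.3). Section 3.5 completes the proof of Theorem A.

Throughout Sections 3 and 4, $\mu$ is an ergodic MME. Let $\Omega$ be the set of admissible left-infinite sequences. For $\xi\in X$, let $\pi_n=\cdots\xi_{n-2}\xi_{n-1}\in\Omega$ be its past at time $n$. We regard functions on $\Omega$ as functions on $X$ through $\pi_0$. For a set $W$ of words of equal length, $\mu[W]$ is the probability that $\pi_0$ ends with a word of $W$. The constants $C,c>0$ may change from line to line.

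### 3.1. Large deviations

**Lemma 3.1.** *If $W\subset A^\ell$ and $|W|\le e^{(h-1)\ell}$, then $\mu[W]\le Ce^{-c\ell}$.*

*Proof.* Let $p=\mu[W]>0$. Cut $\xi_0\cdots\xi_{N-1}$, where $N=k\ell$, into $k$ blocks of length $\ell$, and record which blocks lie in $W$. This record has entropy at most $kp\log(e/p)$.

If $s$ blocks lie in $W$, they leave $s+1$ admissible gaps, possibly empty. By (2.4) and the arithmetic–geometric mean inequality, the logarithm of the number of words with that record is at most
$$hN-s\ell+(s+1)\log\Big(C_1\Big(\frac N{s+1}+1\Big)^J\Big).$$
This expression is concave in $s$, and $s$ has mean $kp$. On the other hand, the entropy of $\xi_0\cdots\xi_{N-1}$ is at least $hN$. Dividing by $k$ and letting $k\to\infty$, we get
$$p\ell\le p\log(e/p)+p\log\big(C_1(\ell/p+1)^J\big).$$
Thus $p^{J+1}\le eC_1(2\ell)^Je^{-\ell}$. $\square$

### 3.2. Evaluation on infinite pasts

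**Lemma 3.2.** *Let $y$ be a word, let $\|f\|\le1$, and let $\ell\ge1$. Outside a set of $x\in\Omega$ of measure at most $C_ye^{-c\ell}$, if $xy\in\Omega$ then*
$$\sum_{\substack{u\text{ suffix of }xy\\|u|>\ell}}|f_u|\le e^{-\ell}\qquad\text{and}\qquad\sum_{u\text{ suffix of }xy}|f_u|\le2e^{\beta\ell}.$$

*Proof.* Since $\omega(u)\ge e^{-\beta|u|}$, at most $e^{(h-2)k}$ words $u$ of length $k$ have $|f_u|>e^{-k}$. Keep those that end with $y$, and delete this ending. For $k$ large in terms of $|y|$, Lemma 3.1 applies to the resulting set. Summing over $k>\ell$ gives the first bound. The second follows because $\sum_{|u|\le\ell}|f_u|\le e^{\beta\ell}$. $\square$

For $x\in\Omega$, define $f(x)$ as the limit of $f$ along the suffixes of $x$, when it exists. Call a subset of $\Omega$ *absorbing* if it has full measure and contains every admissible extension $xy$ of each of its points $x$. By Lemma 3.2, each $f\in V$ is given by an absolutely convergent series on an absorbing set.

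**Lemma 3.3.** *For each $f\in V$ there is an absorbing set on which, for all $n$,*
$$e^{-nh}\sum_{|y|=n,\ xy\in\Omega}f(xy)=\sum_{\zeta,j}\zeta^nn^j\,\Pi_{\zeta,j}f(x)+\mathcal R_nf(x),$$
*and $\mathcal R_nf(x)=O_x(\lambda^{n/2})$.*

*Proof.* Consider the element of $V$ whose coefficients are
$$|f_u|+\sum_{\zeta,j}|(\Pi_{\zeta,j}f)_u|+\sum_n\lambda^{-n/2}|(\mathcal R_nf)_u| .$$
Take an absorbing set on which its series converges. The identity holds on finite words by (2.3). A word $y$ is an admissible continuation of $x$ exactly when it is one of all long suffixes of $x$. So the identity passes to the limit. $\square$

### 3.3. Conditional probabilities

**Proposition 3.4.** *There is $j\in\{0,\dots,J\}$ such that $\varphi=\Pi_{1,j}1$ is positive almost everywhere and, for almost every $x$,*
$$\mu(\xi_0\cdots\xi_{n-1}=y\mid\pi_0=x)=e^{-nh}\frac{\varphi(xy)}{\varphi(x)}\qquad\text{whenever }|y|=n\text{ and }xy\in\Omega.$$

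*Proof.* Let $N_n(x)$ be the number of admissible continuations of $x$ of length $n$. Lemma 3.3, with $f=1$, expands $e^{-nh}N_n$ on an absorbing set $\Omega_0$.

The conditional entropy of $\xi_0\cdots\xi_{n-1}$ given $\pi_0$ is $nh$, so $\int\log N_n\,d\mu\ge nh$. Suppose all the functions $\Pi_{\zeta,j}1$ vanished almost everywhere. Then $\limsup\frac1n\log N_n\le h+\frac12\log\lambda$ almost everywhere. As $N_n\le|A|^n$, this contradicts Fatou's lemma. Let $j$ be the largest index for which some $\Pi_{\zeta,j}1$ does not vanish almost everywhere.

Let $\Omega_1$ be the set of $x\in\Omega_0$ with $N_n(x)=O(n^je^{nh})$. It is absorbing, because $N_{n+1}(x)=\sum_aN_n(xa)$. On $\Omega_1$, the function $\Pi_{\zeta,j}1$ is the Cesàro limit of $\zeta^{-n}n^{-j}e^{-nh}N_n$. Hence $\varphi=\Pi_{1,j}1$ satisfies
$$\varphi\ge|\Pi_{\zeta,j}1|\quad\text{for all }\zeta,\qquad\sum_{a:\ xa\in\Omega}\varphi(xa)=e^h\varphi(x)\qquad\text{on }\Omega_1 .$$
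In particular $\varphi$ is positive on a set of positive measure, and $\varphi(\pi_1)\le e^h\varphi(\pi_0)$. By ergodicity, $\varphi>0$ almost everywhere.

The coboundary $\log\varphi(\pi_1)-\log\varphi(\pi_0)$ is bounded above. By Birkhoff's theorem and Poincaré recurrence, it is integrable with integral zero. So the probability kernel $p(a|x)=e^{-h}\varphi(xa)/\varphi(x)$, extended by zero when $xa\notin\Omega$, satisfies
$$-\int\log p(\xi_0|\pi_0)\,d\mu=h=-\int\log\mu(\xi_0|\pi_0)\,d\mu .$$
The average relative entropy of $\mu(\cdot|x)$ with respect to $p(\cdot|x)$ is therefore zero, and the two kernels agree almost everywhere. Iterating gives the formula. $\square$

### 3.4. The cyclic decomposition

The function $[u]\varphi$ has coefficient $\varphi(u)$ at $u$, coefficient $\varphi_{u'}$ at each longer word $u'$ ending with $u$, and no other nonzero coefficients. By Proposition 2.1,
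$$\|[u]\varphi\|\le Ce^{\beta|u|}.\tag{3.1}$$

**Proposition 3.5.** *There is a partition $D_0,\dots,D_{d-1}$ of $X$ modulo null sets, measurable with respect to $\pi_0$, with $\sigma D_i=D_{i+1}$ for indices modulo $d$. Put $\mu_i=\mu(\cdot|D_i)$. For all $u\in\mathcal L$ and almost every $x\in D_i$,*
$$\mu(\pi_n\text{ ends with }u\mid\pi_0=x)=\mu_{i+n}[u]+\frac{\mathcal R_n([u]\varphi)(x)}{\varphi(x)}.\tag{3.2}$$
*Moreover $\Pi_{1,0}([u]\varphi)=\mu[u]\,\varphi$ almost everywhere.*

*Proof.* By Proposition 3.4, the left side of (3.2) equals $K^n([u]\varphi)(x)/\varphi(x)$. It is bounded in $n$. So in Lemma 3.3, applied to $[u]\varphi$, the terms with $j\ge1$ vanish almost everywhere.

For $|\zeta|=1$, let $Q_\zeta$ be the orthogonal projection of $L^2(\mu)$ onto $\{f:f\circ\sigma=\zeta f\}$. By the mean ergodic theorem, $Q_\zeta[u]$ is the Cesàro limit of $\zeta^{-n}[u]\circ\sigma^n$, and also of $\zeta^n[u]\circ\sigma^{-n}$. The second description shows that it is a function of $\pi_0$. Conditioning the first on $\pi_0$ gives
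$$Q_\zeta[u]=\Pi_{\zeta,0}([u]\varphi)/\varphi .$$
The case $\zeta=1$ is the last assertion of the proposition.

The translates of the functions $[u]$ span a dense subspace of $L^2(\mu)$, and eigenspaces of an ergodic system have dimension one. So every eigenvalue of $(\sigma,\mu)$ lies in $Z$, and every eigenfunction is a function of $\pi_0$. The eigenvalues form a finite group, say of order $d$. Let $D_i$ be the associated cyclic partition. On $D_i$ we have $\sum_\zeta\zeta^nQ_\zeta[u]=\mu_{i+n}[u]$, and (3.2) follows. $\square$

### 3.5. Proof of Theorem A

Write $\Pi_{1,0}f=\sum_{k=1}^r\Lambda_k(f)e_k$, where $e_1,\dots,e_r$ is a basis of its range. Evaluate the last identity of Proposition 3.5 at one typical point $x$. This gives, for all $u\in\mathcal L$,
$$\mu[u]=\sum_{k=1}^r\frac{e_k(x)}{\varphi(x)}\,\Lambda_k\big([u]\,\Pi_{1,j}1\big).$$
So the function $u\mapsto\mu[u]$ lies in the span of the $r(J+1)$ functions $u\mapsto\Lambda_k([u]\Pi_{1,j}1)$, which do not depend on $\mu$. Distinct ergodic measures are mutually singular, hence linearly independent. There are therefore at most $r(J+1)$ ergodic MMEs. $\square$

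## 4. Exponential mixing

We deduce Theorem B from (3.2). Two things remain to be controlled: the denominator $\varphi$ is not bounded away from zero, and (3.2) concerns only finite blocks. Section 4.1 treats the first point, Section 4.2 the second, and Section 4.3 combines them.

### 4.1. Mixing of finite blocks

For $x\in D_i$ put
$$\Delta_{\ell,n}(x)=\sum_{u\in\mathcal L_\ell}\big|\mu(\pi_n\text{ ends with }u\mid\pi_0=x)-\mu_{i+n}[u]\big|\le2 .$$

**Proposition 4.1.** *There is an integer $B\geq1$ such that, for all $\ell\geq1$ and $n\ge B\ell$,*
$$\mu\{\varphi<e^{-\ell/2}\}\le Ce^{-c\ell}\qquad\text{and}\qquad\int\Delta_{\ell,n}\,d\mu\le Ce^{-c\ell}.$$

*Proof.* *Step 1: The numerator.* Consider the element of $V$ whose coefficient at $u'$ is $\sum_{u\in\mathcal L_\ell}|(\mathcal R_n([u]\varphi))_{u'}|$. By (3.1) its norm is at most $C|A|^\ell e^{\beta\ell}\lambda^n$. By (3.2) and the second bound of Lemma 3.2, we can choose $B$ so that
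$$\mu\{\varphi\,\Delta_{\ell,n}>e^{-\ell}\}\le Ce^{-c\ell}\qquad(n\ge B\ell).\tag{4.1}$$

*Step 2: The denominator.* Let $\varphi_\ell(x)$ be the value of $\varphi$ on the last $\ell$ letters of $x$. Lemma 3.2 gives
$$\mu\{|\varphi-\varphi_\ell|>\|\varphi\|e^{-\ell}\}\le Ce^{-c\ell}.\tag{4.2}$$
We may assume that $\ell$ is so large that $\|\varphi\|e^{-\ell}\le e^{-\ell/2}$. Let
$$U=\{u\in\mathcal L_\ell:|\varphi(u)|\le2e^{-\ell/2}\},\qquad n=B\ell .$$
Fix $\delta>0$ such that $E=\{\varphi>\delta\}$ satisfies $\mu(E\cap D_i)\ge1/(2d)$ for every $i$. By (4.1),
$$\mu(\pi_0\in E,\ \pi_n\text{ ends with a word of }U)\ge\tfrac12\mu[U]-Ce^{-c\ell}.$$
By Proposition 3.4 and (2.4),
$$\mu\big(\pi_0\in E,\ \varphi(\pi_n)\le3e^{-\ell/2}\big)\le3\delta^{-1}e^{-\ell/2}e^{-nh}|\mathcal L_n|\le Ce^{-c\ell}.$$
By (4.2), the first of these two events is contained in the second, up to a set of measure $Ce^{-c\ell}$. Hence $\mu[U]\le Ce^{-c\ell}$. One more use of (4.2) gives the first assertion of the proposition. The second follows from the first and (4.1). $\square$

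### 4.2. Loss of memory

Let $\nu_x$ be the conditional law of $(\xi_j)_{j\ge0}$ given $\pi_0=x$. Let $\nu^\ell_x$ be its conditional law given only the last $\ell$ letters of $x$.

**Proposition 4.2.** *We have $\int\|\nu_x-\nu_x^\ell\|_{\rm TV}\,d\mu(x)\le Ce^{-c\ell}$.*

*Proof.* Let $g(a|x)$ and $g_\ell(a|x)$ be the laws of $\xi_0$ under $\nu_x$ and $\nu_x^\ell$. Let $u$ denote the last $\ell$ letters of $x$. Outside a set of measure $Ce^{-c\ell}$, the following hold for every letter $a$:

(i) $xa\in\Omega$ if and only if $ua\in\mathcal L$;(ii) $|\varphi(x)-\varphi(u)|\le Ce^{-\ell}$, and $|\varphi(xa)-\varphi(ua)|\le Ce^{-\ell}$ whenever $xa\in\Omega$;

(iii) $\varphi(x)\ge e^{-\ell/2}$.

Indeed, (i) can fail only if $x$ ends with $v^-$ for some $v\in\mathcal F$ with $|v^-|>\ell$, and Lemma 3.1 applies to these words by (2.1). Statement (ii) follows from Lemma 3.2, and (iii) from Proposition 4.1.

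By Proposition 3.4 and the bound $g\le1$, statements (i)–(iii) show that $g(a|x)$ is within $Ce^{-\ell/2}$ of a $[0,1]$-valued function of $(u,a)$. Conditional expectation is optimal in $L^1$ up to a factor $2$. Hence
$$\int\sum_a|g(a|x)-g_\ell(a|x)|\,d\mu(x)\le Ce^{-c\ell}.$$

At step $k$, the laws $\nu_x$ and $\nu_x^\ell$ use the kernels $g(\cdot|\pi_k)$ and $g_{\ell+k}(\cdot|\pi_k)$. Couple them optimally, letter by letter, until they first differ. By stationarity, the average probability that they ever differ is at most $\sum_{k\ge0}Ce^{-c(\ell+k)}$. $\square$

### 4.3. Proof of Theorem B

Let $n\ge B$ and $\ell=\lfloor n/B\rfloor$. For $x\in D_i$, consider the four probability measures
$$\mathbb E_\mu[\nu_{\pi_n}\mid\pi_0=x],\qquad\mathbb E_\mu[\nu^\ell_{\pi_n}\mid\pi_0=x],\qquad\int\nu^\ell_z\,d\mu_{i+n}(z),\qquad\int\nu_z\,d\mu_{i+n}(z).$$
The first is the conditional law of $(\xi_j)_{j\ge n}$ given $\pi_0=x$. Since $D_{i+n}$ is measurable with respect to $\pi_0$, the last is the law of $(\xi_j)_{j\geq0}$ under $\mu_{i+n}$. This is also the law of $(\xi_j)_{j\ge n}$ under $\mu_i$.

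After integration over $x$, consecutive measures in the list are within $Ce^{-c\ell}$ in total variation. For the first pair this is Proposition 4.2. For the second it is Proposition 4.1. For the third it is Proposition 4.2 together with $\mu_{i+n}\le d\mu$.

Conditioning $\mu_i$ on $\pi_0$ gives the same laws as conditioning $\mu$. So we have the weak Bernoulli estimate at $k=0$ for every $\mu_i$. As $\sigma^k_*\mu_0=\mu_k$, it holds for $\mu_0$ at every $k$. Finally, $\mu=\frac1d\sum_i\sigma^i_*\mu_0$. $\square$

## 5. Counting and uniqueness

In Section 5.1 we show that $Z$ consists of roots of unity. Sections 5.2 and 5.3 prove Theorems C and D.

### 5.1. The peripheral spectrum

We take $Z$ to be the set of eigenvalues of $K$ of modulus one. The next proof adapts the Perron–Frobenius argument to a setting where Jordan blocks may occur.

**Proposition 5.1.** *Every $\zeta\in Z$ is a root of unity.*

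*Proof.* Let $Kf=\zeta f$ and $f(x)\ne0$, with $x\in\mathcal L$. Fix $k\ge1$, and put $g=|f|$ and $F=|f|(f/|f|)^k$, with $F=0$ where $f=0$. Composition with a Lipschitz map fixing $0$ increases each $|f_u|$ by at most its Lipschitz constant. So $g,F\in V$.

Put $D=Kg-g\ge0$. The sequence $a_n=K^ng(x)$ is positive and nondecreasing. By (2.3), $n^{-j}a_n=t_n+o(1)$ for some $j\geq0$ and some nonzero trigonometric sum $t_n$. The trigonometric sum $t_{n+1}-t_n$ has mean zero and nonnegative lower limit, so it vanishes. Thus $a_n\sim\kappa n^j$ with $\kappa>0$.

At a word $y$, write
$$e^{-h}f(ya)=r_as_a,\qquad\zeta f(y)=rs,\qquad r_a,r\ge0,\quad|s_a|=|s|=1 .$$
Since $\sum_ar_as_a=rs$, we have $\sum_ar_a|s_a-s|^2=2D(y)$. By Cauchy–Schwarz,
$$|KF-\zeta^kF|\le D+k(2D\,Kg)^{1/2}.\tag{5.1}$$

Define $N(H)=\limsup_nn^{-j}K^n|H|(x)\in[0,\infty]$ for $H\in V$. It is subadditive, $N(KH)\le N(H)$, and $N(F)=\kappa$. Since $K^nD(x)=a_{n+1}-a_n=o(n^j)$, inequality (5.1) and Cauchy–Schwarz give $N(KF-\zeta^kF)=0$. Also, if $N(H)<\infty$, then the expansion (2.3) of $K^n|H|(x)$ has no terms of degree above $j$, and so $N(H)\le C\|H\|$.

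Let $q(t)=\prod_{\eta\in Z}(t-\eta)^{J+1}$ and $H_n=K^nq(K)F$. By (2.3), $\|H_n\|\to0$. But $N(H_n-\zeta^{kn}q(\zeta^k)F)=0$, so $N(H_n)=\kappa|q(\zeta^k)|$. Hence $q(\zeta^k)=0$. All powers of $\zeta$ thus lie in the finite set $Z$. $\square$

### 5.2. Proof of Theorem C

If $h-h_{\mathcal F}>15$, the formula for $|\mathcal L_n|=e^{nh}K^n1(\varnothing)$ follows from Propositions 2.3 and 5.1. In general, the list of Section 2.1 gives it along the multiples of $m$.

For $0<r<m$, add the words of $A^r$ to the alphabet $A^m$ as new letters. Forbid every word with an inadmissible expansion, and every two-letter word whose second letter is new. After reduction, this list has the same entropy $mh$ and still grows at rate at most $mh_{\mathcal F}$. It has $|\mathcal L_{mj}|+|\mathcal L_{m(j-1)+r}|$ admissible words of length $j\geq1$. Subtraction gives the formula along the residue class $r$. The polynomials are nonzero because $|\mathcal L_n|\ge e^{nh}$ by submultiplicativity.

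For the second assertion, take a word that avoids the members of $\mathcal F$ of length at most $n$. Repeatedly cutting after the earliest-ending forbidden factor writes it as $u_0v_1u_1\cdots v_ku_k$, with $u_i\in\mathcal L$, $v_i\in\mathcal F$ and $|v_i|>n$. The generating function of such words therefore converges at any $z>0$ with
$$\Big(\sum_i|\mathcal L_i|z^i\Big)\Big(\sum_{i>n}|\mathcal F_i|z^i\Big)<1 .$$
Let $z=e^{-h-t}$ with $0<t\le1$. The first factor is at most $Ct^{-M}$ for some $M$, by the first assertion. The second is at most $Ce^{-cn}$, by (1.1). Hence $0\le h_n-h\le Ce^{-cn/M}$. $\square$

### 5.3. Proof of Theorem D

We first show by induction that $|\mathcal L_{n+1}|\ge b|\mathcal L_n|$. If it holds for smaller indices, then
$$|\mathcal L_{n+1}|\ge|A||\mathcal L_n|-\sum_{i\le n+1}|\mathcal F_i||\mathcal L_{n+1-i}|\ge\Big(|A|-\sum_i|\mathcal F_i|b^{1-i}\Big)|\mathcal L_n|\ge b|\mathcal L_n| .$$
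The hypothesis persists when $b$ is slightly increased. So $h>\log b\ge h_{\mathcal F}$, and Theorem B applies.

A forbidden word of length $i$ can straddle the junction of two admissible words in $i-1$ ways. Therefore
$$|\mathcal L_{n+k}|\ge\gamma\,|\mathcal L_n||\mathcal L_k|,\qquad\gamma=1-\sum_i(i-1)|\mathcal F_i|b^{-i}>\tfrac12 .$$
By supermultiplicativity, $|\mathcal L_n|\le\gamma^{-1}e^{nh}$.

Suppose some power $\sigma^d$ had two distinct ergodic MMEs. They are mutually singular. So under their average, $\xi_0\cdots\xi_{n-1}$ has entropy at least $nh+\log2-o(1)$ as $n\to\infty$ in $d\mathbb N$. This contradicts $\gamma^{-1}<2$. Thus every power of $\sigma$ has a unique MME, and $\mu=\mu_0$ in Theorem B. $\square$

## 6. Applications

We verify (1.1) in three settings. In the first two there is no smallness assumption: positive entropy suffices.

### 6.1. Power-free words

Let $\alpha>1$. A word is *$\alpha$-free* if it has no factor of period $p$ and length at least $\alpha p$, for any $p\geq1$.

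**Corollary 6.1.** *For every alphabet and every $\alpha>1$ for which the $\alpha$-free words grow exponentially, Theorems A, B and C apply to them.*

*Proof.* A word of length $n$ in the reduced list is determined by $n$ and its first $p\le n/\alpha$ letters. These letters form a proper factor, so they are admissible. Thus $h_{\mathcal F}\le h/\alpha$. $\square$

These subshifts have no periodic points. See [Sh] for a survey of their growth. We do not decide whether the polynomials in Theorem C are always constant here.

### 6.2. The baker map with a hole

Code the baker map by
$$\Theta(\xi)=\Big(\sum_{i\ge0}\xi_i2^{-i-1},\ \sum_{i\ge1}\xi_{-i}2^{-i}\Big),\qquad\xi\in\{0,1\}^{\mathbb Z}.$$
Let $H$ be a relatively open subset of $[0,1]^2$ whose boundary lies in finitely many monotone curves. Every open convex set is an example; such holes are studied in [CHS]. The *survivor set* is
$$X_H=\{\xi:\Theta(\sigma^n\xi)\notin H\text{ for all }n\in\mathbb Z\}.$$

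**Corollary 6.2.** *If $X_H$ has positive entropy, then Theorems A and B apply to it, whatever the size of $H$.*

*Proof.* A word $v$ of length $2k$, placed on $[-k,k)$, determines a closed dyadic square. Forbid $v$ if this square lies in $H$. Since $H$ is open, this list defines $X_H$.

Let $v$ be in the reduced list, with $k\ge2$, and delete its first and last letters. The resulting word is admissible, so its square meets $H$ without lying in $H$. That square therefore meets $\partial H$. Its row and its column are indexed by words of $\mathcal L_{k-1}$.

Given $p$ rows and $p$ columns, a monotone curve meets at most $4p$ of the $p^2$ squares they form. For a nondecreasing curve, say, rank the rows and columns in order; the curve meets at most two squares on each antidiagonal. So the reduced list has $O(|\mathcal L_{k-1}|)$ words of length $2k$, and $h_{\mathcal F}\le h/2$. $\square$

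### 6.3. Self-avoiding walks

Let $A$ be a finite symmetric generating set of a group, not containing the identity. Forbid the nonempty words that represent the identity. Then $c_n=|\mathcal L_n|$ counts the self-avoiding walks on the Cayley graph, and $e^h$ is its connective constant. The resulting subshift is studied in [AB]. The reduced list consists of backtracks and self-avoiding polygons. So, when $h>0$, condition (1.1) says that polygons are exponentially rarer than walks.

Suppose the automorphism group of the graph has a nonunimodular transitive subgroup. An example is the product of $\mathbb Z^k$ with a regular tree of degree at least $3$. Hutchcroft [Hu] proved that in this case $c_n\le Ce^{nh}$, and that a uniform self-avoiding walk of length $n$ ends at distance at least $cn$ from its start with probability at least $1-e^{-cn}$.

**Corollary 6.3.** *On such a Cayley graph, Theorems A and B apply to the bi-infinite self-avoiding walks. Moreover, there are $d\geq1$, $\varepsilon>0$ and $a_0,\dots,a_{d-1}\ge1$ with*
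$$c_n=\big(a_{n\bmod d}+O(e^{-\varepsilon n})\big)e^{nh}.$$

*Proof.* The graph has exponential growth, so $h>0$. Deleting the last step of a polygon leaves a walk that ends next to its start. Hence $|\mathcal F_{n+1}|\le e^{-cn}c_n$ for large $n$, and (1.1) holds. The bounds $e^{nh}\le c_n\le Ce^{nh}$ force the polynomials in Theorem C to be constants of size at least $1$. $\square$

An expansion of this form was obtained in [LLP] for graphs with infinitely many ends whose automorphism group fixes no end. The products above have one end when $k\ge1$.
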